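# Arrest of magnetohydrodynamic convection by rotation: the threshold for initial fields of any strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convection of a conducting fluid in a rotating plane layer with square periodicity cells is studied analytically. We prove that, for any values of the other parameters, the motion and the generated magnetic field decay exponentially once the Taylor number exceeds an explicit bound. This holds for all weak solutions of the three-dimensional equations, and the bound depends neither on the initial data nor on the conserved mean magnetic field. A question left open by Chertovskih et al. (2010) is thereby answered. When the Rayleigh number exceeds twice its non-rotating critical value, the Taylor number beyond which decay occurs for every mean field has the exact order $(1+(1+P_m)/P)^2$ in the two Prandtl numbers. For large $P$ and small $P_m/P$ we find its asymptotics, including the constant. The arrest also takes place between no-slip or insulating boundaries.

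## 1. Introduction

Planets and stars owe their magnetic fields to convection in rotating conducting fluids. Rotation makes the flow helical and so assists the dynamo (Childress and Soward, 1972), but it also obstructs convection (Chandrasekhar, 1961). The competition is controlled by the Rayleigh number, $R$, the Prandtl number, $P$, the magnetic Prandtl number, $P_m$, and the Taylor number, $Ta=\tau^2$.

Chertovskih, Gama, Podvigina and Zheligovsky (2010) followed numerically the attractors in a plane layer for $R=2300$, $P=1$, $P_m=8$ and the horizontal period $L=2\sqrt2$. Their last dynamo branch ended near $Ta=1355$, and convection near $Ta=1970$. They expected that fast rotation always halts generation, even for $P_m\gg P$, but noted that no proof was available: a strong initial field might keep convection going beyond the linear threshold. Subcritical dynamos are indeed seen in simulations (St Pierre, 1993; Stellmach and Hansen, 2004; Cooper et al., 2020). In linear theory, a uniform field reduces the critical Rayleigh number from the order $Ta^{2/3}$ to $Ta^{1/2}$, and oscillatory modes reduce it further for large $P_m/P$ (Eltayeb, 1972, 1975; Roberts and Stewartson, 1974).

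The usual energy method cannot settle the question, because the Coriolis force does no work. Generalised energies detect rotation or an imposed field, but give stability for restricted initial amplitudes (Galdi and Straughan, 1985; Galdi, 1985; Galdi and Padula, 1990). Constantin et al. (1999) showed that rotation suppresses convective heat transport for infinite $P$ and no magnetic field. Arslan and Grayer (2026) considered a dynamo model without inertia and obtained necessary conditions for magnetic energy growth. They expressed the work of buoyancy through the thermal wind, a device that we also use.

Here the full equations are treated, with no restriction on amplitudes. Perfectly conducting boundaries conserve the mean horizontal field, so this field is a part of the initial data; it is zero in the dynamo problem proper. Let $\tau_*$ be the least number such that for all $\tau>\tau_*$ every solution, whatever its mean field, tends to the state of rest with a uniform field. Let $R_0$ be the critical Rayleigh number without rotation, and $\tau_s$ the linear threshold for monotonic modes, maximised over the mean field. We prove that $\tau_*$ is always finite. For $R>2R_0$ and any $\varepsilon>0$ we show that

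$$\tau_s\le\tau_*\le(1+\varepsilon)\tau_s+C(\varepsilon,L)\,\frac{R^{5/4}+P_mR^{3/2}}{P},$$

$$c(R,L)\Big(1+\frac{1+P_m}{P}\Big)\le\tau_*\le C(R,L)\Big(1+\frac{1+P_m}{P}\Big).$$

The main obstacle is that the Lorentz force can match the Coriolis force at any rotation rate. We split the temperature according to how fast it varies along the mean field. Heat transport by the slowly varying part is controlled by the Coriolis force, and transport by the remainder is controlled by the induction equation.

## 2. Statement of the problem

We use the units of Chertovskih et al. (2010), put $q=P_m/P$, and write the magnetic field as $(P/q)^{1/2}({\bf H}+q{\bf b})$. Here $\bf H$ is a constant horizontal vector and $\bf b$ has zero mean. With $X={\bf H}\cdot\nabla$, the velocity $\bf v$, the field $\bf b$ and the deviation $\theta$ from the linear temperature profile satisfy

$$P^{-1}(\partial_t{\bf v}+{\bf v}\cdot\nabla{\bf v})=\Delta{\bf v}-\tau{\bf e}_z\times{\bf v}+R\theta{\bf e}_z-\nabla p+X{\bf b}+q\,{\bf b}\cdot\nabla{\bf b},\tag{1.a}$$

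$$q(\partial_t{\bf b}+{\bf v}\cdot\nabla{\bf b}-{\bf b}\cdot\nabla{\bf v})=\Delta{\bf b}+X{\bf v},\tag{1.b}$$

$$\nabla\cdot{\bf v}=\nabla\cdot{\bf b}=0,\tag{1.c}$$

$$\partial_t\theta+{\bf v}\cdot\nabla\theta=\Delta\theta+v_z.\tag{1.d}$$

The fields are $L$-periodic in $x$ and $y$. Except in subsection 5.5, the boundaries are stress-free, isothermal and perfectly conducting:

$$\partial_zv_x=\partial_zv_y=v_z=\theta=\partial_zb_x=\partial_zb_y=b_z=0\quad\text{at }z=0,1.\tag{2}$$

Horizontal wave vectors $\bf k$ belong to $(2\pi/L)\mathbb Z^2$, and $k=|{\bf k}|$. We set

$$R_0=\min_{{\bf k}\ne0}\frac{(k^2+\pi^2)^3}{k^2}\ge\frac{27\pi^4}4,\qquad \ell=\max\Big(\frac1\pi,\frac L{2\pi}\Big).$$

For $R<R_0$ the classical energy method gives decay at every $\tau$. We therefore assume $R\ge R_0$; in particular, $R^{1/2}>25$.

## 3. Symmetries and weak solutions

Continue $v_z,b_z,\theta$ as odd functions of $z$, and the other components as even ones. Then (1), (2) become the system (1) on a torus with periods $L,L,2$. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the volume-averaged $L^2$ product and norm.

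The mean velocity $\bf V$ is horizontal and obeys $\dot{\bf V}=-P\tau{\bf e}_z\times{\bf V}$. This rigid sliding of the layer is removed by the shift ${\bf x}\mapsto{\bf x}-\int{\bf V}dt$, which preserves (1). We thus take ${\bf V}=0$. Consequently,

$$\|{\bf v}\|\le\ell\|\nabla{\bf v}\|,\qquad\|{\bf b}\|\le\ell\|\nabla{\bf b}\|,\qquad\|f\|\le\pi^{-1}\|\nabla f\|\ \text{ for odd }f.\tag{3}$$

Introduce the energy, the dissipation and the convective heat flux:

$$E=P^{-1}\|{\bf v}\|^2+q\|{\bf b}\|^2,\qquad D=\|\nabla{\bf v}\|^2+\|\nabla{\bf b}\|^2,\qquad F=\langle v_z,\theta\rangle.$$

A *solution* means a Leray–Hopf solution. It satisfies (1) in distributions, is weakly continuous in $L^2$, lies locally in time in $L^\infty L^2\cap L^2H^1$, and obeys

$$\tfrac12\dot E+D\le RF\tag{4}$$

in the integrated form, from almost every instant to all later ones. The Galerkin method gives such solutions for all square-integrable data (cf. Sermange and Temam, 1983). A solution *decays* if $({\bf v},{\bf b},\theta)\to0$ in $L^2$.

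**Lemma 1.** *For each solution there is $t_0$ such that, for $t\ge t_0$,*

$$\|\theta\|_\infty\le2,\qquad\tfrac12\tfrac d{dt}\|\theta\|^2+\|\nabla\theta\|^2=F.\tag{5}$$

*Proof.* For smooth $\bf v$ write $\theta=\theta_1+\theta_2$, where $\theta_1$ solves (1.d) with zero data. The maximum principle for $1-z+\theta_1$ in the layer gives $|\theta_1|\le1$. The odd function $\theta_2$ solves the homogeneous advection–diffusion equation. By the estimate of Nash (1958), $\|\theta_2\|_\infty\le C(L)t^{-3/4}\|\theta(0)\|$, independently of the solenoidal drift.

Both bounds extend to ${\bf v}\in L^2H^1$ by mollification of $\bf v$, since for such drifts the solution of (1.d) in our class is unique by the commutator lemma of DiPerna and Lions (1989). Once $\theta$ is bounded, $\partial_t\theta\in L^2H^{-1}$, and (1.d) can be multiplied by $\theta$. ∎

## 4. Persistence of convection

### 4.1. Linear modes

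The dispersion relation is classical (Chandrasekhar, 1961; Eltayeb, 1972). We derive it in the form needed below.

Consider a harmonic with the wave vector $({\bf k},m)$ of length $a$. On solenoidal amplitudes, the solenoidal projection of ${\bf e}_z\times$ is $m/a$ times the rotation through a right angle about the wave vector. Hence the solenoidal solution of $Y{\bf u}\pm\tau{\bf e}_z\times{\bf u}+\nabla p=\theta{\bf e}_z$ satisfies

$$\hat u_z=\frac{k^2\,\hat\theta}{a^2Y+\tau^2m^2/Y},\qquad\text{and, for real }Y,\qquad|\hat{\bf u}|\le\frac{|\hat\theta|}{(Y^2+\tau^2m^2/a^2)^{1/2}}.\tag{6}$$

Take $m=\pm\pi$ and put

$$\rho=Rk^2/a^6,\qquad r=\pi\tau/a^3,\qquad Q=({\bf H}\cdot{\bf k})^2/a^4.$$

Any $Q\ge0$ can be obtained by the choice of $\bf H$. For a mode proportional to $e^{a^2\sigma t}$, elimination of $\bf b$ from the linearised system leads to (6) with $Y=a^2y$, where $y=1+\sigma/P+Q/(1+q\sigma)$. The heat equation then yields

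$$r^2=\frac{\rho y}{1+\sigma}-y^2.\tag{7}$$

Define $\tau_s$ as the least $\tau\ge0$ for which

$$\rho\le y+r^2/y\quad\text{for all }{\bf k}\text{ and all }y\ge1.\tag{8}$$

Explicitly,

$$\tau_s=\max_{{\bf k}:\ \rho\ge1}\frac{a^3}{\pi}\begin{cases}\sqrt{\rho-1},&\rho\le2,\\ \rho/2,&\rho\ge2.\end{cases}$$

For $R\ge2R_0$ this implies

$$\frac{\pi^2R}{2R_0}\le\tau_s\le\frac R{3\sqrt3\,\pi^2}.\tag{9}$$

The upper bound is attained if $k^2=2\pi^2$ is admissible, as it is for $L=2\sqrt2$, and $R\ge27\pi^4$.

*Monotonic modes.* If $\tau<\tau_s$, then for some $\bf k$ and $Q$ the function $(1+\sigma)(y+r^2/y)$ is less than $\rho$ at $\sigma=0$. It tends to infinity with $\sigma$, so (7) has a positive root.

*Oscillatory modes.* Choose $s\ge0$ and put $A=1+s$, $\Gamma=qs-1/P$. Suppose that

$$|\Gamma|>A,\qquad\omega_0^2:=\frac\rho2\Big(\frac1A+\frac1\Gamma\Big)-1>0.\tag{10}$$

For $\sigma=i\omega$ and $Q=s(1+q^2\omega^2)$ we have $y=A-i\omega\Gamma$. The right-hand side of (7) has the imaginary part

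$$\omega\Big(2A\Gamma-\frac{\rho(A+\Gamma)}{1+\omega^2}\Big),$$

which changes sign at $\omega_0$. Its real part at $\omega_0$ is

$$r_0^2=\frac{\Gamma-A}{\Gamma+A}\,(A^2+\omega_0^2\Gamma^2)>0.\tag{11}$$

The change of sign persists for $\sigma=\xi+i\omega$ with small $\xi>0$. Thus growing modes exist for values of $r$ arbitrarily close to $r_0$.

### 4.2. Non-decaying solutions

Instability alone does not exclude an eventual return to rest. We rule this out by a standard category argument (cf. Henry, 1981).

**Lemma 2.** *If (7) has a root with ${\rm Re}\,\sigma>0$, then some solutions do not decay.*

*Proof.* Consider the invariant space $Z$ of $L^2$ fields that depend only on ${\bf k}\cdot{\bf x}$ (with period $2\pi$) and $z$. By the standard theory in two space variables, (1) defines a $C^1$ time-one map $\Psi$ of $Z$. Its derivative at zero is compact and has an eigenvalue outside the unit circle.

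Split $Z=Z_+\oplus Z_-$, where $Z_+$ corresponds to all such eigenvalues. In a suitable equivalent norm, a small closed ball $\mathcal B$ about zero has the following property. If the difference $d$ of two of its points lies in the open cone $|d_+|>|d_-|$, so does the difference of their images, and $|d_+|$ grows at least by a fixed factor exceeding one. Hence the difference of two orbits that stay in $\mathcal B$ never lies in the cone.

Let $Z_n$ be the closed set of points whose iterates stay in $\mathcal B$ from the $n$th one onwards. Suppose it has an interior point $u$, which we may take to be smooth. The range of $D\Psi^n(u)$ is dense, by backward uniqueness for the adjoint linearised system. (A strong solution of $\|\dot w+\mathcal Aw\|\le C\|w\|_{H^1}$, where $\mathcal A$ is the self-adjoint diffusion operator, vanishes identically if it vanishes at the final time; see Bardos and Tartar, 1973.) A small displacement of $u$ therefore produces a difference in the cone after $n$ steps, which is a contradiction.

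All decaying solutions start in $\bigcup Z_n$, and by Baire's theorem this union is not the whole of $Z$. ∎

**Theorem 1.** *We have $\tau_*\ge\tau_s$, and $\tau_*\ge a^3r_0/\pi$ whenever (10) holds. If $R>2R_0$, then for all $P,P_m>0$*

$$\tau_*\ge c(R,L)\Big(1+\frac{1+P_m}P\Big),\qquad c(R,L)>0.$$

*Proof.* The first two claims follow from subsection 4.1 and Lemma 2. For the third, choose $\bf k$ with $\rho=R/R_0>2$. Note that $\tau_*\ge\pi^2$ by (9), and $\tau_*\ge\pi^2r_0$.

If $P\le(\rho-2)/(2\rho)$, take $s=0$. Then (10) holds with $\omega_0^2\ge(\rho-2)/4$, and $r_0\ge\omega_0/P$. For larger $P$ use $\tau_*\ge\pi^2$. In both cases $\tau_*\ge c(1+1/P)$.

Next take $s=(\rho-2)/4$. If $qs\ge\max(6A,2/P)$, then $\Gamma\ge qs/2\ge3A$, and

$$\omega_0^2\ge\frac{\rho-2}{\rho+2},\qquad r_0\ge\frac{\omega_0\,qs}{\sqrt8}.\tag{12}$$

Otherwise $q\le C(1+1/P)$, and the preceding bound applies. In both cases $\tau_*\ge cq$. ∎

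For the parameters of Chertovskih et al. (2010), take $k^2=\pi^2$ and $s=3/4$. Then $A=7/4$, $\Gamma=5$, $\rho=R/(8\pi^4)$, and (11) gives

$$\tau_*^2\ge\frac{65}{14}R-\frac{169}2\pi^4>2447.$$

A suitable mean field thus extends convection well beyond the value $Ta\approx1970$ at which it stopped in their computations.

## 5. Nonlinear decay

### 5.1. A corrected energy

As in the generalised energy method, we add cross terms to the energy. Let $\mathcal T_1,\mathcal T_2$ be smoothing Fourier multipliers that take odd scalar functions to vector fields of the parity of $\bf v$. Put $\boldsymbol\phi=\mathcal T_1\theta$ and $\boldsymbol\psi=\mathcal T_2\theta$. We require $\boldsymbol\phi$ to be solenoidal; $\boldsymbol\psi$ need not be, since (1.b) has no pressure term. Define

$$G=P^{-1}\langle{\bf v},\boldsymbol\phi\rangle+q\langle{\bf b},\boldsymbol\psi\rangle,\qquad\Sigma=\|\nabla\theta\|^2+D/R.$$

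For $t\ge t_0$ the fields $\boldsymbol\phi,\boldsymbol\psi$ are smooth in space and $H^1$ in time, so they are admissible test functions. We obtain

$$\dot G+F=\mathcal L+\mathcal N,\tag{13}$$

where, with $\chi=P^{-1}\mathcal T_1^*{\bf v}+q\mathcal T_2^*{\bf b}$,

$$\mathcal L=F-\langle\nabla{\bf v},\nabla\boldsymbol\phi\rangle-\langle\nabla{\bf b},\nabla\boldsymbol\psi\rangle+\langle X{\bf b}-\tau{\bf e}_z\times{\bf v}+R\theta{\bf e}_z,\boldsymbol\phi\rangle+\langle X{\bf v},\boldsymbol\psi\rangle,$$

$$\mathcal N=\langle q\,{\bf b}\cdot\nabla{\bf b}-P^{-1}{\bf v}\cdot\nabla{\bf v},\boldsymbol\phi\rangle+q\langle{\bf b}\cdot\nabla{\bf v}-{\bf v}\cdot\nabla{\bf b},\boldsymbol\psi\rangle+\langle\chi,\partial_t\theta\rangle.$$

Let $\alpha_j$ bound both the modulus of the symbol of $\mathcal T_j$ and $\|\mathcal T_j\theta\|_\infty$ for all $\|\theta\|_\infty\le2$.

**Lemma 3.** *Suppose that, for some $0<\lambda\le1$,*

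$$\mathcal L\le\frac{1-\lambda}{1+\lambda}\|\nabla\theta\|^2+\frac\lambda8\Sigma,\tag{14.a}$$

$$32\,\ell R\,\big((P^{-1}+q)\alpha_1+q\alpha_2\big)\le\lambda,\tag{14.b}$$

$$16R\,(P^{-1}\alpha_1^2+q\alpha_2^2)\le\lambda.\tag{14.c}$$

*Then every solution satisfies $E+\|\theta\|^2=O(e^{-\nu t})$, where $\nu=\tfrac23\lambda\ell^{-2}\min(1,P,1/q)$.*

*Proof.* By (3), the first two terms of $\mathcal N$ together do not exceed $\ell((P^{-1}+q)\alpha_1+q\alpha_2)D$ in modulus. The function $\chi$ is odd, and $\|\nabla\chi\|\le(P^{-1}\alpha_1+q\alpha_2)D^{1/2}$. By (1.d), (3) and (5),

$$|\langle\chi,\partial_t\theta\rangle|=|\langle\nabla\chi,\theta{\bf v}-\nabla\theta\rangle+\langle\chi,v_z\rangle|\le\|\nabla\chi\|\big((2\ell+\pi^{-2})D^{1/2}+\|\nabla\theta\|\big).$$

Since $D\le R\Sigma$, $\ell\ge1/\pi$ and $R^{1/2}>25$, the last factor is at most $3\ell(R\Sigma)^{1/2}$. Therefore

$$|\mathcal N|\le4\ell R\big((P^{-1}+q)\alpha_1+q\alpha_2\big)\Sigma\le\lambda\Sigma/8.$$

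No smallness of $\bf v$ or $\bf b$ is needed here, because each cubic term contains the bounded factor $\theta$.

Put $W_0=\frac12(\|\theta\|^2+\lambda E/R)$ and $W=W_0+(1+\lambda)G$. By (14.c),

$$2|G|\le2(P^{-1}\alpha_1^2+q\alpha_2^2)^{1/2}E^{1/2}\|\theta\|\le W_0/2,$$

so that $W_0/2\le W\le3W_0/2$. From (4), (5), (13) and (14.a),

$$\dot W\le-\|\nabla\theta\|^2-\lambda D/R+(1+\lambda)(\mathcal L+\mathcal N)\le-\lambda\Sigma/2.$$

By (3), $\Sigma\ge2\ell^{-2}\min(1,P,1/q)W_0$. Hence $W(t)+\nu\int_{t'}^tW\le W(t')$ for almost all $t'\ge t_0$ and all $t>t'$. It follows that $I(t)=\int_t^\infty W$ satisfies $\dot I\le-\nu I$, and that $W(t)\le I(t-1)$ for $t\ge t_0+1$. ∎

### 5.2. Splitting the temperature along the mean field

For $h>0$ define

$$Jf({\bf x})=(1-h^{-2}X^2)^{-1}f({\bf x})=\frac12\int_{-\infty}^\infty e^{-|s|}f({\bf x}+s{\bf H}/h)\,ds.$$

The operator $h^{-1}XJ$ is given by the same integral with the additional factor ${\rm sgn}\,s$. Thus, **uniformly in $\bf H$**, both $J$ and $h^{-1}XJ$ have norm at most 1 in $L^\infty$. Their norms in $L^2$ are at most 1 and $1/2$, respectively.

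Let $\partial_z^{-1}$ be the antiderivative with zero mean in $z$. On odd functions its norm is at most $1/\pi$ in $L^2$. In $L^\infty$ it is at most $1/2$, because its kernel is $(1-z)/2$ on $0<z<2$. We shall also use the heat kernel bound $\|\nabla e^{\delta\Delta}f\|_\infty\le(\pi\delta)^{-1/2}\|f\|_\infty$.

For $K\ge0$, let $\theta'$ be the part of $\theta$ with wave numbers $a>K$, and put $\kappa=\max(\pi,K)$. If $\|\theta\|_\infty\le2$, then $\|\theta'\|_\infty\le M$ for some $M=M(K,L)\ge2$, since finitely many harmonics are removed. For $K=0$ we take $M=2$. Given $\delta>0$, set

$$f=e^{\delta\Delta}\theta',\qquad\boldsymbol\phi'=-\tau^{-1}{\bf e}_z\times\nabla\partial_z^{-1}Jf,\qquad\boldsymbol\psi'=-h^{-2}(XJf)\,{\bf e}_z.\tag{15}$$

The bounds above, together with $ae^{-\delta a^2}\le(2e\delta)^{-1/2}$, allow us to take

$$\alpha_1'=\frac M{3\tau\sqrt\delta},\qquad\alpha_2'=\frac Mh.\tag{16}$$

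Incompressibility and integration by parts give the two identities on which the argument rests:

$$-\tau\langle{\bf e}_z\times{\bf v},\boldsymbol\phi'\rangle=\langle\partial_zv_z,\partial_z^{-1}Jf\rangle=-\langle v_z,Jf\rangle,$$

$$\langle X{\bf v},\boldsymbol\psi'\rangle=\langle v_z,h^{-2}X^2Jf\rangle=-\langle v_z,(1-J)f\rangle.$$

Their sum cancels the heat flux carried by $f$. Buoyancy does not contribute, since $\boldsymbol\phi'$ is horizontal. The part of $\mathcal L$ due to $\theta',\boldsymbol\phi',\boldsymbol\psi'$ is therefore

$$\mathcal L'=\langle v_z,\theta'-f\rangle-\langle\nabla{\bf b},\nabla\boldsymbol\psi'\rangle-\langle\nabla{\bf v},\nabla\boldsymbol\phi'\rangle+\langle X{\bf b},\boldsymbol\phi'\rangle.\tag{17}$$

These four terms are bounded by $D^{1/2}\|\nabla\theta\|$ times, respectively,

$$\delta,\qquad\frac1{2h},\qquad\frac1{\pi e\delta\kappa\tau},\qquad\frac h{2\pi\kappa\tau}.$$

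For the first we use $1-e^{-\delta a^2}\le\delta a^2$, and for the second the $L^2$ bound on $XJ$. For the third we use $ae^{-\delta a^2}\le1/(e\delta\kappa)$, valid for $a\ge\kappa$. The fourth has the modulus $\tau^{-1}|\langle(\nabla\times{\bf b})_z,\partial_z^{-1}XJf\rangle|$, and $\|f\|\le\|\nabla\theta\|/\kappa$. As $D^{1/2}\|\nabla\theta\|\le R^{1/2}\Sigma/2$, we conclude that

$$|\mathcal L'|\le\frac{R^{1/2}}2\Big(\delta+\frac1{2h}+\frac{(e\delta)^{-1}+h/2}{\pi\kappa\tau}\Big)\Sigma.\tag{18}$$

### 5.3. Decay for arbitrary $P$ and $P_m$

**Theorem 2.** *For every $\bf H$, all solutions decay exponentially if*

$$\tau\ge10R+150\,\ell\,\frac{R^{5/4}+P_mR^{3/2}}P.\tag{19}$$

*For ${\bf H}=0$ it suffices that $\tau\ge3R^{3/4}+150\,\ell R^{5/4}(1+P_m)/P$.*

*Proof.* We apply Lemma 3 to (15), with

$$\lambda=1,\qquad K=0,\qquad\delta=\frac1{12R^{1/2}},\qquad h=6R^{1/2}+128\,\ell qR.$$

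Each of the first two terms of (18) is at most $\Sigma/24$. The third equals

$$\frac{(12/e+3)R+64\ell qR^{3/2}}{2\pi^2\tau}\,\Sigma\le\frac{3}{8\pi^2}\,\Sigma\le\frac\Sigma{24}.$$

This proves (14.a).

By (16), $\alpha_1=4R^{1/4}/(\sqrt3\,\tau)$ and $\alpha_2=2/h$. The left-hand side of (14.b) is at most

$$\frac{74\,\ell(P^{-1}+q)R^{5/4}}\tau+\frac{64\,\ell qR}h\le\frac12+\frac12.$$

The inequality of the means gives $\tau^2\ge1800\,\ell R^2/P$ and $h^2\ge3072\,\ell qR^{3/2}$. Hence the left-hand side of (14.c) is less than $1/(\ell R^{1/2})<1$.

If ${\bf H}=0$, then $J=1$, $\boldsymbol\psi'=0$, and only the first and third terms of (17) remain. Using $ae^{-\delta a^2}\le(2e\delta)^{-1/2}$ in the third, we find

$$|\mathcal L'|\le\Big(\frac1{24}+\frac{R^{3/4}}{4\tau}\Big)\Sigma\le\frac\Sigma8.$$

The verification of (14.b) and (14.c) is unchanged. ∎

Theorems 1 and 2 together establish the exact order of $\tau_*$ in $P$ and $P_m$.

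### 5.4. The sharp threshold for large $P$ and small $P_m/P$

**Theorem 3.** *For each $\varepsilon>0$ there is $C(\varepsilon,L)$ such that, for all $R\ge2R_0$ and $P,P_m>0$,*

$$\tau_s\le\tau_*\le(1+\varepsilon)\tau_s+C(\varepsilon,L)\,\gamma R,\qquad\gamma=\frac{R^{1/4}+P_mR^{1/2}}P.$$

*In particular, $\tau_*/\tau_s\to1$ as $\gamma\to0$, uniformly in $R\ge2R_0$.*

*Proof.* The lower bound is in Theorem 1, and the last assertion follows from the upper bound and (9). It suffices to find $\gamma_0(\varepsilon,L)>0$ such that all solutions decay when $\gamma\le\gamma_0$ and $\tau\ge(1+\varepsilon)\tau_s$. Indeed, for $\gamma>\gamma_0$ Theorem 2 gives $\tau_*\le(10/\gamma_0+150\ell)\gamma R$.

*Large scales.* For $\theta''=\theta-\theta'$, let $\boldsymbol\phi'',\boldsymbol\psi''$ be the zero-mean solution of the adjoint steady problem

$$-\Delta\boldsymbol\phi''-\tau{\bf e}_z\times\boldsymbol\phi''+X\boldsymbol\psi''+\nabla p=\theta''{\bf e}_z,\qquad\Delta\boldsymbol\psi''=X\boldsymbol\phi'',\qquad\nabla\cdot\boldsymbol\phi''=0.$$

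We use $\boldsymbol\phi=\boldsymbol\phi'+\boldsymbol\phi''$ and $\boldsymbol\psi=\boldsymbol\psi'+\boldsymbol\psi''$ in Lemma 3. Integration by parts gives

$$\mathcal L=\mathcal L'+R\langle\theta'',\phi''_z\rangle.$$

For each harmonic, (6) applies with $Y=a^2y$, $y=1+({\bf H}\cdot{\bf k})^2/a^4$ and $|m|\ge\pi$. Also $|\hat{\boldsymbol\psi}''|\le y^{1/2}|\hat{\boldsymbol\phi}''|$. Consequently,

$$|\hat{\boldsymbol\phi}''|\le\frac{a|\hat\theta|}{\pi\tau},\qquad|\hat{\boldsymbol\psi}''|\le\frac{|\hat\theta|}{\sqrt{2a|m|\tau}},\qquad R\hat\phi''_z=\frac{Rk^2}{a^6y+\tau^2m^2/y}\,a^2\hat\theta.\tag{20}$$

For given $k$ and $y$, the last fraction is largest at $|m|=\pi$. There it equals $\rho/(y+r^2/y)$, in the notation of Section 4. If $y\ge2\rho$, it is at most $1/2$. If $y<2\rho$, put $r_s=\pi\tau_s/a^3$. By (8) and (9),

$$y+\frac{r^2}y\ge\rho+\frac{2\varepsilon r_s^2}y\ge\rho\Big(1+\frac{\varepsilon r_s^2}{\rho^2}\Big),\qquad\frac{r_s}\rho=\frac{\pi\tau_sa^3}{Rk^2}\ge\frac{\pi^4}{2R_0}.$$

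Thus $R\langle\theta'',\phi_z''\rangle\le\mu\|\nabla\theta\|^2$, where $\mu\in(0,1)$ depends only on $\varepsilon$ and $L$. In particular, it does not depend on $K$.

*Small scales.* Set

$$\lambda=\frac{1-\mu}{1+\mu},\qquad\delta=\frac\lambda{12R^{1/2}},\qquad h=\frac{6R^{1/2}}\lambda.$$

Then (18) becomes

$$|\mathcal L'|\le\Big(\frac\lambda{12}+\frac{(12/e+3)R}{2\pi\lambda\kappa\tau}\Big)\Sigma.$$

By (9), $R/\tau\le2R_0/\pi^2$. We can therefore fix $K=K(\varepsilon,L)$ so that $|\mathcal L'|\le\lambda\Sigma/8$. This proves (14.a).

*The remaining conditions.* The number of harmonics in $\theta''$ is now fixed. From (9), (16) and (20) we may take $\alpha_1\le CR^{-3/4}$ and $\alpha_2\le CR^{-1/2}$, with $C=C(\varepsilon,L)$. The left-hand sides of (14.b) and (14.c) are then at most

$$C'\big((P^{-1}+q)R^{1/4}+qR^{1/2}\big)\quad\text{and}\quad C'\big(P^{-1}R^{-1/2}+q\big),$$

with $C'=C'(\varepsilon,L)$. Neither exceeds $2C'\gamma$, so $\gamma_0=\lambda/(2C')$ is suitable. ∎

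### 5.5. No-slip and insulating boundaries

Let each isothermal boundary now be stress-free or no-slip, and perfectly conducting or insulating. Beyond an insulating boundary $\bf b$ continues as a decaying potential field, whose energy is included in $E$; in this case $\bf H$ is an imposed field. The zero-mean condition on $\bf v$ is kept only if both boundaries are stress-free, and that on $\bf b$ only if both are conducting.

With $D=\|\nabla{\bf v}\|^2+\|\nabla\times{\bf b}\|^2$, Leray–Hopf solutions satisfy (4) and the standard inequalities

$$\|{\bf v}\|_{H^1}^2+\|{\bf b}\|_{H^1}^2\le C(L)D,\qquad E\le C(L)(P^{-1}+q)D.\tag{21}$$

Lemma 1 remains valid, since it uses only $v_z=\theta=0$ on the boundaries.

**Theorem 4.** *For any of these boundary conditions and every horizontal $\bf H$, all solutions decay exponentially if $\tau\ge C(R,L)(1+(1+P_m)/P)$.*

*Proof.* Functions in $C_c^\infty(0,1)$ with zero integral are dense in $H^{-1}(0,1)$: an element of $H_0^1$ that annihilates them is constant, hence zero. Expand $\theta$ in the functions $e^{i{\bf k}\cdot{\bf x}}\sin\pi nz$, truncate the series, and replace each remaining sine by such an approximation. For any $\delta>0$ this gives a finite-rank operator $S$, commuting with horizontal derivatives, for which

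$$|\langle v_z,\theta-S\theta\rangle|\le\delta\|\nabla{\bf v}\|\,\|\nabla\theta\|.$$

Fix $\delta=1/(12R^{1/2})$. Define $\boldsymbol\phi,\boldsymbol\psi$ by (15), with $f=S\theta$ and $\partial_z^{-1}=\int_0^z$. Both fields vanish near the boundaries, so (13) and (17) hold with $\theta'=\theta$ and no boundary terms. Since $S$ has finite rank, uniformly in $\bf H$,

$$\|\boldsymbol\phi\|_{W^{1,\infty}}\le\frac C\tau\|\theta\|,\qquad\|\boldsymbol\psi\|_{W^{1,\infty}}\le\frac Ch\|\theta\|,\qquad\|X\boldsymbol\phi\|\le\frac{Ch}\tau\|\theta\|,$$

where $C=C(R,L)$. The function $\chi$ is a finite sine series, and $\|\nabla\chi\|\le C(\|{\bf v}\|/(P\tau)+q\|{\bf b}\|/h)$. The estimates of subsections 5.1 and 5.2, with (21) in place of (3), yield

$$|\mathcal L|+|\mathcal N|\le\Big(\frac1{24}+C\,\frac{1+q}h+C\,\frac{1+h+q+P^{-1}}\tau\Big)\Sigma,$$

$$G^2\le C\Big(\frac1{P\tau^2}+\frac q{h^2}\Big)E\|\theta\|^2.$$

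Take $h=C_1(1+q)$ with $C_1$ large, and then $\tau\ge C_2(1+q+P^{-1})$ with $C_2$ large. For $\lambda=1$ this ensures $|\mathcal L|+|\mathcal N|\le\Sigma/4$ and $2|G|\le W_0/2$. The proof ends as in Lemma 3. ∎

## 6. Conclusion

Sufficiently fast rotation halts both convection and magnetic field generation, for all parameter values and all initial fields. The interval of Taylor numbers in which convective MHD regimes exist is therefore finite, as Chertovskih et al. (2010) expected. If a mean field is allowed and $R>2R_0$, its upper end under the conditions (2) nevertheless grows like $P_m^2$ as $P_m\to\infty$. The oscillatory linear modes attain this order, and no regime of finite amplitude exceeds it.

In the opposite limit, $P\gg R^{1/4}$ and $P_m/P\ll R^{-1/2}$, the global threshold asymptotically equals the linear one for the most favourable mean field. For $L=2\sqrt2$ and $R\ge27\pi^4$ it is

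$$\tau_*^2=(1+o(1))\,\frac{R^2}{27\pi^4}.$$

Several questions remain open. The explicit constants in Theorem 2 are far too large to locate the ends of the computed branches. The power of $R$ at fixed Prandtl numbers is not determined: the coefficient of $P_m/P$ is of order $R$ in (12), and $R^{3/2}$ in (19). Our lower bound in $P_m$ uses a non-zero mean field, so we do not know whether dynamos with zero mean field survive up to $Ta$ of order $P_m^2$. Finally, we have not addressed the other part of the conjectured picture, namely that slow rotation helps generation.
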